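\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The Feinberg--Berner oscillator without computer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Feinberg--Berner oscillator is a reversible bimolecular mass-action system with three species. Boros and Hofbauer showed that it has both supercritical and subcritical Andronov--Hopf bifurcations, and that its equilibrium can be stable in the presence of two limit cycles. Their proof rests on focal values computed in Mathematica.

We prove all parts of their theorem by hand. At either end of the bifurcation curve, the system reduces to a scalar third-order equation whose only nonlinear term is a product, and a few inequalities give the sign of the first focal value. The argument needs no numerical values of the rate constants, so it also confirms a generalisation that Boros and Hofbauer stated without proof.
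\end{abstract}

\maketitle

\section{Introduction}

A bimolecular mass-action system with a limit cycle has rank at least three \cite[Section 4]{BH22}. Among the reversible ones, the Feinberg--Berner oscillator has the least possible number of complexes and of reactions \cite[Proposition 9]{BH23}. Its dynamics is described by a theorem of Bal\'azs Boros and Josef Hofbauer \cite[Theorem 10]{BH23}, restated below as Theorem~\ref{thm:main}. The hard step is to find the sign of the first focal value near the two ends of a curve of Andronov--Hopf bifurcations. In \cite{BH23}, this is done by evaluating a general formula in a Mathematica notebook, and we know of no other proof. We replace that computation by three observations.
\begin{enumerate}[(i)]
\item By continuity, it is enough to treat the two endpoints of the curve, where one rate constant is zero.
\item At one endpoint, two of the three equations become linear after a subtraction. At the other, two become linear after division by the concentration of the first species.
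\item In both cases, what remains is a scalar equation with a single product as its nonlinearity. Its focal value is found by comparing three coefficients.
\end{enumerate}

We also prove permanence, the uniqueness of the equilibrium, and the sign of the Jacobian determinant directly, in a few lines each. Thus, we need neither the permanence theorem for strongly connected networks \cite{GMS}, nor the Deficiency-One Theorem \cite{F79}, nor the determinant result in \cite[Theorem 5]{BH22}. Besides textbook material, the proof uses only a general theorem of Zhu and Smith on competitive systems, as does the one in \cite{BH23}. The competitive structure, the Routh--Hurwitz calculation, and the idea of combining the Zhu--Smith theorem with a subcritical bifurcation are taken from \cite{BH23}.

Section~\ref{sec:prelim} contains the background and two lemmas. The theorem is stated and proved in Section~\ref{sec:F}.

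\section{Preliminaries}\label{sec:prelim}

We write $\mathbb{R}_+=(0,\infty)$ and $\mathbb{R}_{\geq0}=[0,\infty)$. An equilibrium is \emph{unstable} if it is not Lyapunov stable. A \emph{stable limit cycle} is an orbitally asymptotically stable periodic orbit.

\subsection{Permanence and competitive systems}

Consider an analytic differential equation in an open orthant $\Omega$ of $\mathbb{R}^3$. It is \emph{permanent} if some compact forward invariant subset of $\Omega$ is entered by every solution in $\Omega$. It is \emph{competitive} if its Jacobian matrix has no positive off-diagonal entry at any point of $\Omega$, and \emph{irreducible} if that matrix is irreducible at every point of $\Omega$.

\begin{theorem}[Zhu and Smith {\cite[Theorem 1.2]{ZS}}]\label{thm:ZS}
Let the equation be permanent, competitive, and irreducible. Suppose that it has exactly one equilibrium in $\Omega$, that this equilibrium is unstable, and that the Jacobian determinant there is negative. Then the number of periodic orbits is finite, and at least one of them is a stable limit cycle.
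\end{theorem}

In a competitive system, the points that are not comparable, in the componentwise order, with any point of a given periodic orbit form two components. One is bounded, and its closure contains an equilibrium \cite[Section 3.4]{S95}. In this sense, a unique equilibrium is automatically \emph{surrounded} by every periodic orbit.

\subsection{The first focal value}

We use the following standard facts \cite[Chapters 3 and 5]{K04}. Let an equilibrium in $\mathbb{R}^3$ have the characteristic polynomial
\begin{equation}\label{eq:p}
p(\lambda)=(\lambda+\rho)(\lambda^2+\omega^2),\qquad \rho,\omega>0.
\end{equation}
On the centre manifold there is a complex coordinate $\zeta$ with
\begin{equation}\label{eq:nf}
\dot\zeta=i\omega\zeta+C\zeta^2\bar\zeta+O(|\zeta|^4).
\end{equation}
Up to a positive factor, the \emph{first focal value} is $L_1=\re C$. It varies continuously with parameters. Its sign is unaffected by smooth changes of coordinates and by multiplying the vector field by a positive function.

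Suppose that the nonreal eigenvalues cross the imaginary axis transversally. If $L_1<0$, a small stable limit cycle appears on the side where the equilibrium is unstable (the \emph{supercritical} case). If $L_1>0$, the equilibrium is unstable at the critical parameter, and a small unstable limit cycle appears on the side where it is stable (the \emph{subcritical} case). If $L_1=0$, the bifurcation is \emph{degenerate}.

The next lemma is an instance of the harmonic balance approach of Allwright \cite{A77} and of Mees and Chua \cite{MC79}; for scalar equations, see also \cite[Chapter 2]{I07}. We include its short proof. The letter $D$ stands for the time derivative.

\begin{lemma}\label{lem:L1}
Let $p$ be as in \eqref{eq:p}, and let $A$, $B$ be real polynomials with $\deg A\leq2$ and $\deg B\leq3$. Regard
\begin{equation}\label{eq:scalar}
p(D)\xi+\bigl(A(D)\xi\bigr)\bigl(B(D)\xi\bigr)=0
\end{equation}
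as a system for $(\xi,D\xi,D^2\xi)$ near the origin. Put $A_k=A(ik\omega)$ and $B_k=B(ik\omega)$. Then $L_1$ has the sign of $\im\Lambda$, where
\begin{equation}\label{eq:Lambda}
\Lambda=\frac{2\re(A_1\bar B_1)\,(A_0B_1+A_1B_0)}{\rho(\rho+i\omega)}
-\frac{A_1B_1\,(A_2\bar B_1+\bar A_1B_2)}{3(\rho+i\omega)(\rho+2i\omega)}.
\end{equation}
\end{lemma}

\begin{proof}
The eigenvector for $i\omega$ is $(1,i\omega,-\omega^2)$. Hence, we may scale $\zeta$ so that, on the centre manifold,
\[
\xi=\zeta+\bar\zeta+\xi_0\zeta\bar\zeta+\xi_2\zeta^2+\bar\xi_2\bar\zeta^2+O(|\zeta|^3).
\]
Work modulo terms of order four. By \eqref{eq:nf}, $D$ multiplies a quadratic or cubic monomial $\zeta^j\bar\zeta^k$ by $i(j-k)\omega$, and $p(D)\zeta=p'(i\omega)C\zeta^2\bar\zeta$. In particular, $p(D)$ annihilates $\zeta^2\bar\zeta$. The coefficients of $\zeta\bar\zeta$, $\zeta^2$, and $\zeta^2\bar\zeta$ in \eqref{eq:scalar} therefore give
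\begin{gather*}
p(0)\xi_0+2\re(A_1\bar B_1)=0,\qquad p(2i\omega)\xi_2+A_1B_1=0,\\
p'(i\omega)C+\xi_0(A_0B_1+A_1B_0)+\xi_2(A_2\bar B_1+\bar A_1B_2)=0.
\end{gather*}
Since $p(0)=\rho\omega^2$, $p(2i\omega)=-3\omega^2(\rho+2i\omega)$, and $p'(i\omega)=2i\omega(\rho+i\omega)$, we obtain $C=\Lambda/(2i\omega^3)$.
\end{proof}

\subsection{Perturbing a stable limit cycle}

The limit cycle provided by Theorem~\ref{thm:ZS} need not be hyperbolic. The following routine argument shows that a stable limit cycle nevertheless survives a perturbation, a step left implicit in \cite{BH23}.

\begin{lemma}\label{lem:perturb}
Let $f_\mu$ be an analytic family of vector fields in $\mathbb{R}^3$. Let $\Gamma$ be a stable limit cycle of $f_{\mu_0}$ along which the divergence is negative. Then any given neighbourhood of $\Gamma$ contains a stable limit cycle of $f_\mu$ for all $\mu$ close enough to $\mu_0$.
\end{lemma}

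\begin{proof}
The two nontrivial multipliers of $\Gamma$ have modulus at most $1$, and by Liouville's formula their product lies in $(0,1)$. If both moduli are less than $1$, then $\Gamma$ is hyperbolic and the claim is clear. Otherwise, let $\Pi_\mu$ be the second iterate of a Poincar\'e map. In suitable coordinates $(s,t)$, the linear part of $\Pi_{\mu_0}$ at its fixed point $(0,0)$ is $\operatorname{diag}(1,m)$ with $0<m<1$.

Solving the second component of $\Pi_\mu(s,t)=(s,t)$ for $t$ leaves one analytic equation in $s$. It does not hold identically for $\mu=\mu_0$, hence not for nearby $\mu$ either. So $\Pi_\mu$ has only finitely many fixed points near the origin. By centre manifold reduction \cite[Sections 5.1 and 5.2]{K04}, these fixed points and their stability are those of an increasing interval map $g_\mu$ that depends continuously on $\mu$. For a small fixed $\eta>0$, the inequalities $g_\mu(-\eta)>-\eta$ and $g_\mu(\eta)<\eta$ hold at $\mu_0$, and thus near $\mu_0$. Therefore $g_\mu(s)-s$ passes from positive to negative at one of its finitely many zeros in $(-\eta,\eta)$. This fixed point is asymptotically stable.
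\end{proof}

\section{Feinberg--Berner oscillator}\label{sec:F}

In his 1979 lectures \cite[Example 3.D.3]{F79}, Martin Feinberg added the reactions $\mathsf{Z}\rightleftharpoons\mathsf{X}$ to a network of Edelstein \cite{E70} and arrived at
\[
\mathsf{X}+\mathsf{Y}\xrightleftharpoons[\kappa_2]{\kappa_1}\mathsf{Z},\qquad
\mathsf{Z}\xrightleftharpoons[\kappa_4]{\kappa_3}\mathsf{X},\qquad
\mathsf{X}\xrightleftharpoons[\kappa_6]{\kappa_5}2\mathsf{X},\qquad
\mathsf{Z}\xrightleftharpoons[\kappa_8]{\kappa_7}\mathsf{Y}.
\]
With positive rate constants $\kappa_1,\dots,\kappa_8$, mass-action kinetics gives
\begin{equation}\label{eq:F}
\begin{aligned}
\dot x&=-\kappa_1xy+(\kappa_2+\kappa_3)z+(\kappa_5-\kappa_4)x-\kappa_6x^2,\\
\dot y&=-\kappa_1xy+(\kappa_2+\kappa_7)z-\kappa_8y,\\
\dot z&=\kappa_1xy-(\kappa_2+\kappa_3+\kappa_7)z+\kappa_4x+\kappa_8y.
\end{aligned}
\end{equation}
Paul Berner observed oscillations numerically \cite[Remark 3.5]{F79}. Boros and Hofbauer then established the following result.

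\begin{theorem}[{\cite[Theorem 10]{BH23}}]\label{thm:main}
System \eqref{eq:F} has exactly one equilibrium $E$ in $\mathbb{R}^3_+$, and it has the following properties.
\begin{enumerate}[(i)]
\item It is permanent in $\mathbb{R}^3_+$.
\item It is competitive in the coordinates $(x,y,-z)$.
\item Whenever $E$ is unstable, the periodic orbits are finite in number and include a stable limit cycle.
\item We have $E=(1,1,1)$ precisely when
\begin{equation}\label{eq:111}
\kappa_3=\kappa_4\quad\text{and}\quad\kappa_1-\kappa_2=\kappa_5-\kappa_6=\kappa_7-\kappa_8.
\end{equation}
\item Under \eqref{eq:111}, the inequality $\kappa_2+2\kappa_4\geq\kappa_1$ implies that $E$ is linearly stable.
\item Assume \eqref{eq:111} with $\kappa_1=1$ and $\kappa_2=\kappa_4=\frac15$. Let $\mathcal{H}_s$, $\mathcal{H}_c$, $\mathcal{H}_u$ be the sets of $(\kappa_6,\kappa_8)\in\mathbb{R}^2_+$ at which
\[
h=50\kappa_6^2\kappa_8+100\kappa_6\kappa_8^2+55\kappa_6^2+260\kappa_6\kappa_8+50\kappa_8^2+128\kappa_6+40\kappa_8-26
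\]
is positive, zero, and negative, respectively.
\begin{enumerate}[(a)]
\item The equilibrium $E$ is asymptotically stable on $\mathcal{H}_s$ and unstable on $\mathcal{H}_u$. An Andronov--Hopf bifurcation takes place on $\mathcal{H}_c$.
\item On $\mathcal{H}_c$ we have $L_1<0$ for small $\kappa_6$ and $L_1>0$ for small $\kappa_8$. Supercritical, subcritical, and degenerate bifurcations all occur.
\end{enumerate}
\item For suitable rate constants, $E$ is unstable and a stable limit cycle surrounds it.
\item For suitable rate constants, $E$ is asymptotically stable, and both an unstable and a stable limit cycle surround it.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the equilibrium. Replace $(\dot x,\dot y,\dot z)$ by $(\dot x+\dot z,\dot y,\dot y+\dot z)$, which changes neither the zeros nor the Jacobian determinant. Here $\dot y+\dot z=\kappa_4x-\kappa_3z$. With $k=\kappa_4/\kappa_3$, the last two components vanish exactly when $z=kx$ and $y=(\kappa_2+\kappa_7)kx/(\kappa_1x+\kappa_8)$. The first component then equals $x\varphi(x)$, where
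\[
\varphi(x)=\kappa_5-\kappa_6x-\kappa_7k+\frac{\kappa_8(\kappa_2+\kappa_7)k}{\kappa_1x+\kappa_8}.
\]
Since $\varphi(0)=\kappa_5+\kappa_2k>0$ and $\varphi'<-\kappa_6$, there is exactly one positive equilibrium. By the Schur complement formula, the Jacobian determinant there is $\kappa_3(\kappa_1x+\kappa_8)\,x\varphi'(x)<0$.

\smallskip
\emph{Part (i).} For $V=y+z+\theta(x+y)$ and $W=x+(1-\theta)y+z$ we have
\begin{align*}
\dot V&=\bigl(\kappa_4+\theta(\kappa_5-\kappa_4)\bigr)x-\theta(\kappa_6x^2+2\kappa_1xy+\kappa_8y)-\bigl(\kappa_3-\theta(2\kappa_2+\kappa_3+\kappa_7)\bigr)z,\\
\dot W&=\kappa_5x+\theta\kappa_8y+\bigl(\kappa_2-\theta(\kappa_2+\kappa_7)\bigr)z-(1-\theta)\kappa_1xy-\kappa_6x^2.
\end{align*}
Fix a small $\theta>0$. Then there are $\eta,N>0$ such that $\dot V\leq N-\eta V$ and $\dot W\geq\eta W-NW^2$ on the forward invariant set $\mathbb{R}^3_{\geq0}$. So its compact subset
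\[
K=\{V\leq 2N/\eta,\ W\geq\eta/(2N)\}
\]
is forward invariant, omits the origin, and is entered by every nonzero solution. On $K$, for some constant $R$,
\[
\dot z\geq-Rz+\kappa_4x+\kappa_8y,\qquad \dot x\geq-Rx+\kappa_3z,\qquad \dot y\geq-Ry+\kappa_7z.
\]
Hence, solutions starting in $K$ have $z>0$, and then also $x,y>0$, at all positive times. The image of $K$ under the time-one map is the required compact subset of $\mathbb{R}^3_+$.

\smallskip
\emph{Parts (ii)--(iv).} In $\mathbb{R}^3_+$, the derivatives $\partial\dot x/\partial y$ and $\partial\dot y/\partial x$ are negative, and the other four off-diagonal entries of the Jacobian matrix are positive. Reversing the sign of $z$ makes all six negative. This gives (ii) and irreducibility, so Theorem~\ref{thm:ZS} yields (iii). For (iv), evaluate $\dot y+\dot z$, $\dot y$, and $\dot x+\dot z$ at $(1,1,1)$.

\smallskip
\emph{Part (v).} From now on, assume \eqref{eq:111}, scale time so that $\kappa_1=1$, and write
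\[
a=\kappa_6,\qquad b=\kappa_8,\qquad \varepsilon=\kappa_4,\qquad c=\kappa_2+\kappa_4,\qquad \delta=1-c-\varepsilon.
\]
The Jacobian matrix at $E$ and the coefficients of its characteristic polynomial $p(\lambda)=\lambda^3+p_2\lambda^2+p_1\lambda+p_0$ are
\[
\begin{bmatrix}
-c-a&-1&c\\
-1&-1-b&1+b\\
1+\varepsilon&1+b&-1-\varepsilon-b
\end{bmatrix},
\qquad
\begin{aligned}
p_2&=2+c+\varepsilon+a+2b,\\
p_1&=(2+\varepsilon)a+(2c+\varepsilon)b+2ab-\delta,\\
p_0&=\varepsilon(a+b+ab).
\end{aligned}
\]
If $\delta\leq0$, then $p_1>\varepsilon(a+b)+ab$. As $p_2>\max(1,\varepsilon)$, we get $p_2p_1>p_0$, and (v) follows from the Routh--Hurwitz criterion.

\smallskip
\emph{Part (vi)(a).} For $c=\frac25$ and $\varepsilon=\frac15$,
\[
25(p_2p_1-p_0)=(13+5a+10b)(11a+5b+10ab-2)-5(a+b+ab)=h.
\]
The same criterion settles the claims about $\mathcal{H}_s$ and $\mathcal{H}_u$. Where $h=0$, the polynomial $p$ has the form \eqref{eq:p} with
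\begin{equation}\label{eq:hopf}
\rho=p_2>2,\qquad \omega^2=p_1,\qquad \rho\omega^2=p_0.
\end{equation}
Nearby, its roots are $-\rho$ and $\alpha\pm i\omega$, and $p_2p_1-p_0=-2\alpha((\rho-\alpha)^2+\omega^2)$. Both partial derivatives of $h$ are positive, so the crossing is transversal.

\smallskip
\emph{Part (vi)(b).} The polynomial $h$ is negative at the origin and increases without bound in each variable. Thus, $\mathcal{H}_c$ is a decreasing curve that joins a point with $a=0<b$ to a point with $b=0<a$. Relations \eqref{eq:hopf} hold at these endpoints too, with $\omega>0$. By continuity, it suffices to show that $L_1<0$ at the first endpoint and $L_1>0$ at the second; a zero of $L_1$ then lies between them. Besides \eqref{eq:hopf}, we shall use only $0<\varepsilon<c$ and $\delta>0$. These imply $\varepsilon<\frac12$ and $c<1$.

In the variables $u=x-1$, $v=y-1$, $\sigma=(y+z-2)/\varepsilon$ we have $\dot\sigma=x-z$, and \eqref{eq:F} becomes
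\begin{equation}\label{eq:S}
\begin{aligned}
\dot\sigma&=u+v-\varepsilon\sigma,\\
\dot u+c\dot\sigma&=-(1+u)(v+au),\\
\dot v+(1+b)\dot\sigma&=-(1+u)v+b(u-v).
\end{aligned}
\end{equation}

\smallskip
\emph{The endpoint $a=0$.} The first equation of \eqref{eq:S} and the difference of the other two are linear:
\[
(D+\varepsilon)\sigma=u+v,\qquad (D+b)(u-v)=(\delta+\varepsilon+b)D\sigma.
\]
Both are satisfied identically by
\[
u-v=2(\delta+\varepsilon+b)D\xi,\qquad \sigma=2(D+b)\xi,\qquad u+v=2(D+\varepsilon)(D+b)\xi.
\]
These formulas determine $D\xi$, $\xi$, $D^2\xi$ in turn, so they define an invertible linear change of coordinates. The remaining equation is $Du+cD\sigma+v+uv=0$. Its linear part is a monic cubic in $D$ applied to $\xi$, and this cubic must be the characteristic polynomial $p$. Since $\varepsilon b=\rho\omega^2$, we have obtained \eqref{eq:scalar} with
\[
A(\lambda)=\lambda^2+\gamma\lambda+\rho\omega^2,\qquad B(\lambda)=\lambda^2-\delta\lambda+\rho\omega^2,
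\]
where $\gamma=\delta+e$ and $e=2(\varepsilon+b)$.

Put $q=(\rho-1)\omega$ and $G=\gamma\delta-q^2$. By \eqref{eq:hopf}, we have $q\omega<\varepsilon b$, $\rho-1=\gamma+2c$, and $\delta=(2c+\varepsilon)b-\omega^2>2cb$. Together with $\varepsilon<c$ and $2\varepsilon<\gamma$, these give
\[
q^2<(\gamma+2c)\varepsilon b<2c\gamma b<\gamma\delta,
\]
that is, $G>0$. The values needed in Lemma~\ref{lem:L1} are $A_0=B_0=\rho\omega^2$ and
\begin{align*}
A_1&=\omega(q+i\gamma), & A_2&=\omega(q-3\omega+2i\gamma),\\
B_1&=\omega(q-i\delta), & B_2&=\omega(q-3\omega-2i\delta).
\end{align*}
Hence, $\re(A_1\bar B_1)=-\omega^2G$ and
\[
A_1B_1=\omega^2(G+2q^2+ieq),\qquad
A_2\bar B_1+\bar A_1B_2=-\omega^2\bigl(4G+(q+3\omega)(2q-ie)\bigr).
\]
The product of these two numbers is $-\omega^4\bigl(M+3ieG(\rho-2)\omega\bigr)$, where
\[
M=(G+2q^2)\bigl(4G+2q(q+3\omega)\bigr)+e^2q(q+3\omega)>0.
\]
Thus, \eqref{eq:Lambda} reads
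\[
\frac{\Lambda}{\omega^4}=-2\omega G\,\frac{2q+ie}{\rho+i\omega}+\frac{M/3+ieG(\rho-2)\omega}{(\rho+i\omega)(\rho+2i\omega)}.
\]
The last denominator has positive imaginary part, so $M$ contributes negatively to $\im\Lambda$. Its modulus exceeds $\rho^2+\omega^2$, so
\[
\frac{\im\Lambda}{\omega^4}<\frac{\omega G}{\rho^2+\omega^2}\bigl(4q\omega-2\rho e+(\rho-2)e\bigr)
=\frac{\omega G}{\rho^2+\omega^2}\bigl(4q\omega-(\rho+2)e\bigr).
\]
This is negative, because $q\omega<\varepsilon b<e$ and $\rho>2$. Therefore $L_1<0$.

\smallskip
\emph{The endpoint $b=0$.} Divide the vector field by $x=1+u$. This preserves $p$ and the sign of $L_1$. With $D$ now referring to the new time, \eqref{eq:S} turns into
\[
(1+u)D\sigma=u+v-\varepsilon\sigma,\qquad (D+a)u+cD\sigma+v=0,\qquad (D+1)v+D\sigma=0.
\]
Let $r=(1-c)/c$. The two linear equations are satisfied identically by
\[
u=cD(r-D)\xi,\qquad v=-D(D+a)\xi,\qquad \sigma=(D+1)(D+a)\xi.
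\]
This is again an invertible change of coordinates: $u$ and $v$ determine $D\xi$ and $D^2\xi$, and then $\sigma$ determines $\xi$. As before, the remaining equation is \eqref{eq:scalar}. Its nonlinear term is $uD\sigma$, so
\[
A(\lambda)=c\lambda(r-\lambda),\qquad B(\lambda)=\lambda(\lambda+1)(\lambda+a).
\]
Now $A_0=B_0=0$, while $A_1B_1=-c\omega^2P$ and $A_2\bar B_1+\bar A_1B_2=2c\omega^2Q$ with
\begin{align*}
P&=r(a-\omega^2)+(1+a)\omega^2+i\omega(r+ra-a+\omega^2),\\
Q&=r(2a-5\omega^2)-4(1+a)\omega^2+i\omega(r+ra-a-2\omega^2).
\end{align*}
Consequently,
\[
\Lambda=\frac{2c^2\omega^4}{3}\cdot\frac{P}{\rho+2i\omega}\cdot\frac{Q}{\rho+i\omega}.
\]
We claim that each of the last two factors has its argument in $(0,\frac\pi2)$.

By \eqref{eq:hopf}, we have $\omega^2=\varepsilon a/\rho<a/4$ and $\delta=(2+\varepsilon)a-\omega^2>2a$. Hence, $r>rc=\delta+\varepsilon>2a+\varepsilon$. Clearly $\re P>0$. Since $2\rho-5\varepsilon>4-4\varepsilon>4c$, also
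\[
\frac{\rho}{a}\re Q=r(2\rho-5\varepsilon)-4(1+a)\varepsilon>4(2a+\varepsilon)-4(1+a)\varepsilon>0.
\]
Moreover,
\[
\im P-\omega\re P=\omega(r-a)(1+\omega^2)>0,\qquad \im Q>\omega ra>\frac\omega2\re Q.
\]
So $P$ and $Q$ lie in the open first quadrant, with slopes greater than $\omega$ and $\omega/2$, respectively. As $\rho>2$, these slopes exceed those of $\rho+2i\omega$ and $\rho+i\omega$, which proves the claim. Therefore $\im\Lambda>0$ and $L_1>0$. This completes (vi).

\smallskip
\emph{Parts (vii) and (viii).} Any supercritical bifurcation from (vi) gives (vii). For (viii), take a point of $\mathcal{H}_c$ with $L_1>0$. There $E$ is unstable, so (iii) provides a stable limit cycle $\Gamma$. Since $h(\frac15,0)>0$, we have $a<\frac15$, and the divergence of \eqref{eq:F},
\[
a-\tfrac35-2b-(1+2a)x-y,
\]
is negative in $\mathbb{R}^3_+$. Move the parameters slightly into $\mathcal{H}_s$. Then $E$ is asymptotically stable, the subcritical bifurcation produces a small unstable limit cycle, and by Lemma~\ref{lem:perturb} there is still a stable limit cycle near $\Gamma$.
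\end{proof}

Boros and Hofbauer remark, without proof, that the picture in (vi) is the same whenever \eqref{eq:111} holds and $\kappa_2+2\kappa_4<\kappa_1$, that is, whenever $\delta>0$. Our proof covers this case. The function $p_1-p_0/p_2$ equals $-\delta$ at $a=b=0$. For $a,b\geq0$, its partial derivatives are at least
\[
2+\varepsilon+2b-\varepsilon(1+b)/p_2>2\quad\text{and}\quad 2c+\varepsilon+2a-\varepsilon(1+a)/p_2>2c.
\]
Its zero set is therefore a curve of Andronov--Hopf bifurcations that joins the two axes, and the calculations at both endpoints apply unchanged.

Theorem~\ref{thm:main} does not assert that the stable limit cycle in (viii) is hyperbolic, and we have not shown this. In \cite{BH23}, hyperbolicity is obtained as a supplement from a numerical evaluation of the second focal value. We leave open whether it, too, has a short proof by hand.

\end{document}
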